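\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\lep}{{|\log\ep|}}
\newcommand{\uu}{\mathsf u}
\newcommand{\A}{\mathsf A}
\newcommand{\JJ}{\mathsf J}
\newcommand{\RR}{\mathrm R}
\newcommand{\ga}{\Gamma}
\newcommand{\Hc}{H_{c_1}^\ep}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
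\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}}

\title[Optimal bounds for the first critical field]{First critical field in the pinned three-dimensional Ginzburg--Landau model: Optimal error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compare the first critical field $H_{c_1}$ of the three-dimensional magnetic Ginzburg--Landau functional with a measurable pinning term $b\le a_\ep\le1$ to the value $\Hc$ predicted by the weighted isoflux problem. If $\Lambda_\ep$ is $2$ plus a H\"older seminorm of the pinning profile, we prove that
$$-K\log\Lambda_\ep\le H_{c_1}-\Hc\le K\sqrt{\lep}+K\log\Lambda_\ep,$$
with no further assumption on $a_\ep$ and none on the optimal curves. Each of the three error terms is attained. In particular, the $O(\log\lep)$ upper bound of Rom\'an needs only his length assumption on the curves, and is false without it. In the homogeneous case we obtain a lower bound with $O(1)$ error without any nondegeneracy condition. Our lower bounds come from averaging the circulation of the supercurrent over circles.
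\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem and brief state of the art}
A type-II superconductor expels a weak applied magnetic field. Once the intensity reaches the first critical field $H_{c_1}$, the field enters the sample along vortex filaments, whose position is influenced by the impurities of the material. This is modeled by the pinned Ginzburg--Landau functional
$$
GL_\ep(\uu,\A)=\frac12\int_\Omega|\nabla_\A\uu|^2+\frac1{2\ep^2}(a_\ep-|\uu|^2)^2+\frac12\int_{\R^3}|\curl\A-H_\ex|^2 .
$$
The sample $\Omega\subset\R^3$ is a bounded simply connected domain with connected $C^2$ boundary, $\uu:\Omega\to\C$ is the order parameter, $\A:\R^3\to\R^3$ is the vector potential, $\nabla_\A=\nabla-i\A$, and $\ep>0$ is small. The pinning term $a_\ep$ is any measurable function with values in $[b,1]$, where $b\in(0,1)$ is fixed. The applied field is $H_\ex=h_\ex H_{0,\ex}$, where $h_\ex\ge0$ and $H_{0,\ex}=\curl A_{0,\ex}$ for a fixed $A_{0,\ex}\in H^1_{\rm loc}(\R^3,\R^3)$. We assume that $H_{0,\ex}\not\equiv0$ in $\Omega$. Minimizers are taken among all finite-energy pairs in $H^1(\Omega,\C)\times H^1_{\rm loc}(\R^3,\R^3)$. The supercurrent and the vorticity of a pair $(u,A)$ are
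$$j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl\big(j(u,A)+A\big).$$

Following Lassoued and Mironescu \cite{LM}, one factors out the pinning profile $\rho_\ep$. This is the unique positive solution of
\begin{equation}\label{rho}
-\ep^2\Delta\rho_\ep=\rho_\ep(a_\ep-\rho_\ep^2)\ \text{ in }\Omega,\qquad\partial_\nu\rho_\ep=0\ \text{ on }\partial\Omega,
\end{equation}
and it satisfies $b\le\rho_\ep^2\le1$. The Meissner state is $(\rho_\ep e^{ih_\ex\phi^0_\ep},h_\ex A^0_\ep)$, where $(\phi_\ep^0,A_\ep^0)$ minimizes
\begin{equation}\label{london}
\int_\Omega\rho_\ep^2|A-\nabla\phi|^2+\int_{\R^3}|\curl A-H_{0,\ex}|^2 .
\end{equation}
One writes $\rho_\ep^2(A_\ep^0-\nabla\phi_\ep^0)=\curl B^0_\ep$ in $\Omega$, with $\diver B_\ep^0=0$, and $B^0_\ep\times\nu=0$ on $\partial\Omega$. Let $\XX$ be the class of oriented Lipschitz curves in $\overline\Omega$ which are closed or have both endpoints on $\partial\Omega$. For $\ga\in\XX$, we denote by $|\ga|$ its length, by $|\rho_\ep^2\ga|$ the integral of $\rho_\ep^2$ along it, and by $\ip\ga B$ the circulation of a vector field $B$. The weighted isoflux problem and the field that it predicts are
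$$
\RR_\ep=\sup_{\ga\in\XX}\RR(\ga),\qquad\RR(\ga)=\frac{\ip\ga{B_\ep^0}}{|\rho_\ep^2\ga|},\qquad\Hc=\frac{\lep}{2\RR_\ep}.
$$
Restricting to simple curves does not change $\RR_\ep$; see the proof of Lemma~\ref{lem:curve}.

For $a_\ep\equiv1$, the leading order of $H_{c_1}$ was found by Baldo, Jerrard, Orlandi, and Soner \cite{BJOS}. Using his $\ep$-level estimates \cite{R2}, Rom\'an \cite{R1} showed that there are no vortices below $\Hc-K\log\lep$. Rom\'an, Sandier, and Serfaty reduced the error to $O(1)$ in \cite{RSS1} and to $o(1)$, after adding a constant, in \cite{RSS2}. Both works assume that the isoflux problem has a unique nondegenerate maximizer.

With pinning, D\'iaz-Vera and Rom\'an \cite{DR} obtained a weak form of the lower bound $\Hc-K\log\lep$. They assume that $a_\ep$ is constant near $\partial\Omega$, that $\liminf\RR_\ep>0$, and that
\begin{equation}\label{polylog}
\|\rho_\ep\|_{C^{0,\alpha}(\Omega)}\le C\lep^{N}.
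\end{equation}
D\'iaz-Vera, Rom\'an, and Yamamoto \cite{DRY} recently proved that minimizers have no zeros in this range if \eqref{polylog} holds for the Lipschitz norm. The upper bound $\Hc+K\log\lep$ is the main theorem of \cite{R3}, which is our starting point. Besides \eqref{polylog} and $\liminf\RR_\ep>0$, it requires curves $\ga_\ep$ with
\begin{equation}\label{short}
\RR(\ga_\ep)=\RR_\ep+O(\lep^{-1}),\qquad|\ga_\ep|\le C .
\end{equation}
These curves must also be $C^2$, simple, open, and transversal to $\partial\Omega$, with renormalized energy at most $C\log\lep$. It is natural to ask whether the conclusion survives without these hypotheses.

\subsection{Main results}
Fix $\alpha\in(0,1]$ and $\eta\in(0,\frac12)$. Writing $[\,\cdot\,]_\alpha$ for the H\"older seminorm, we set
$$
\Lambda_\ep=2+[\rho_\ep]_\alpha,\qquad D_\ep=\inf_{\ga\in\XX}\Big\{|\ga|+\lep\big(\RR_\ep-\RR(\ga)\big)\Big\}.
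$$

\begin{theorem}\label{thm:main}
There exist $K,\ep_0>0$, depending only on $\Omega$, $H_{0,\ex}$, $b$, $\alpha$, and $\eta$, such that the following holds for every $\ep<\ep_0$ and every measurable $a_\ep:\Omega\to[b,1]$. We have $K^{-1}\le\RR_\ep\le K$ and $K^{-1}\le D_\ep\le K\sqrt\lep$. Moreover, let $(\uu,\A)$ be a global minimizer of $GL_\ep$ with $0\le h_\ex\le\ep^{-\eta}$.
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=*]
\item If $h_\ex\le\Hc-K\log\Lambda_\ep$, then $\|1-|\uu|/\rho_\ep\|_{L^\infty(\Omega)}\le\ep^{1/25}$.
\item If $h_\ex\ge\Hc+K\log\Lambda_\ep+K\sqrt\lep$, then $\uu$ has a zero in $\overline\Omega$.
\item More precisely, $\uu$ has a zero in $\overline\Omega$ if
$$h_\ex\ge\Hc+K\log\Lambda_\ep+KD_\ep\log\big(2+\lep/D_\ep^2\big).$$
\end{enumerate}
\end{theorem}

Thus $H_{c_1}\sim\Hc$ whenever $\Lambda_\ep=\ep^{-o(1)}$. Condition \eqref{short} says that $D_\ep$ is bounded. Hence \eqref{polylog} and \eqref{short} alone give $H_{c_1}=\Hc+O(\log\lep)$, and the other hypotheses of \cite{DR,DRY,R3} listed above can be dropped. Our second result shows that no error term in (i) or (ii) can be improved.

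\begin{theorem}\label{thm:sharp}
Let $b\in(0,1)$ and $\Omega=B(0,10)$. There exist a smooth $H_{0,\ex}$ and $c,q>0$ with the following property. For $\ep$ small and $\ep^{1/3}\le t\le\lep^{-q}$, each of the following occurs for some smooth $a_\ep:\Omega\to[b,1]$ which is constant near $\partial\Omega$ and satisfies $\|\nabla\rho_\ep\|_\infty\asymp t^{-1}$ and $\Lambda_\ep\asymp t^{-\alpha}$.
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=*]
\item For $t=\lep^{-q}$, global minimizers have no zeros if $h_\ex\le\Hc+c\sqrt\lep$.
\item Global minimizers have no zeros if $h_\ex\le\Hc+c\log\frac1t$.
\item Global minimizers have zeros if $\Hc-c\log\frac1t\le h_\ex\le\ep^{-\eta}$.
\end{enumerate}
\end{theorem}

By (a), the upper bound of \cite{R3} is false without \eqref{short}, and $\sqrt\lep$ is the optimal error under \eqref{polylog}. By (c), the term $\log\lep$ in \cite{DR,DRY} cannot be removed. By (b) and (c), even $H_{c_1}\sim\Hc$ can fail, in either direction, once $\Lambda_\ep$ is allowed to be an arbitrarily small power of $1/\ep$. We do not determine the leading order in that regime. We also do not know whether $\sqrt\lep$ is optimal when $\Lambda_\ep$ is bounded.

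The lower bound rests on an estimate for the free energy
$$
F(u,A)=\frac12\int_\Omega\rho_\ep^2|\nabla_Au|^2+\frac{\rho_\ep^4}{2\ep^2}(1-|u|^2)^2+\frac12\int_{\R^3}|\curl A|^2
$$
which has no additive error and needs no a priori energy bound.

\begin{theorem}\label{thm:free}
There exist $K,\ep_0>0$, depending only on $\Omega$, $H_{0,\ex}$, $b$, and $\alpha$, such that for $\ep<\ep_0$ and every $(u,A)$ with $|u|\le1$,
$$
\big(\lep-K\log\Lambda_\ep\big)\Big|\int_\Omega\mu(u,A)\cdot B_\ep^0\Big|\le2\RR_\ep F(u,A).
$$
\end{theorem}

This also improves what is known without pinning.

\begin{corollary}\label{cor}
If $a_\ep\equiv1$ and $\ep$ is small, global minimizers have no zeros for $h_\ex\le\Hc-K$. If the isoflux problem is maximized by some simple curve, then $H_{c_1}=\Hc+O(1)$.
\end{corollary}

The new part of the corollary is the lower bound; for the $O(1)$ upper bound compare \cite{R1}.

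Let us comment on the proofs. In place of the vortex ball construction, we bound the $L^2$ norm of the current from below by its mean square circulation over all circles, and use that circulations are quantized. This is modeled on the Fefferman--de la Llave decomposition \cite{FL} and on the formulas for mean square linking numbers of Banchoff--Pohl \cite{BP} and O'Hara--Solanes \cite{OS}. Below the critical field we get $F=o(\ep)$, so the elementary argument of \cite{BBH}, used in this setting in \cite{R4}, replaces the clearing-out theorem. The upper bound uses the Biot--Savart law, as in \cite{RSS2,R3}. We apply it to the solution of a penalized isoflux problem, whose geometry is controlled by its minimality. The uniform estimates for $B_\ep^0$ in \cite[Proposition 2.2]{DR} are known to contain a gap (see \cite{R4,DRY}). We do not use them, and rely on Lemma~\ref{lem:B} instead.

\subsection*{Plan of the paper}
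Section~\ref{sec:prelim} collects facts on the Meissner state and on minimizers. Theorem~\ref{thm:free} is proved in Section~\ref{sec:lower}, and the test configuration is built in Section~\ref{sec:upper}. Sections~\ref{sec:main} and~\ref{sec:sharp} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}.

\section{Some preliminaries}\label{sec:prelim}
We write $\rho,\Lambda,h,A^0,\phi^0$ for $\rho_\ep,\Lambda_\ep,h_\ex,A_\ep^0,\phi_\ep^0$, and take $\ep$ small. Positive constants $c,C$ do not depend on $\ep$ or $a_\ep$. Since $[\rho]_{\alpha'}\le1+[\rho]_\alpha$ for $\alpha'<\alpha$, we may assume that $\alpha\le\theta/2$, with $\theta$ as in Lemma~\ref{lem:B}. We extend $\rho$ to $\R^3$ with the same bounds and seminorm, and set $\ell=\Lambda^{-1/\alpha}$. Elliptic estimates for \eqref{rho} give $|\nabla\rho|\le C/\ep$ in $\Omega$, hence $\ell\ge c\ep$.

\subsection{The Meissner current}
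We choose the gauge in which $A^0-A_{0,\ex}$ is a divergence-free element of $\dot H^1(\R^3)$ and $\int_\Omega\phi^0=0$. By minimality in \eqref{london}, $A^0$ and $\phi^0$ are bounded in $H^1(\Omega)$. The current $J=\rho^2(A^0-\nabla\phi^0)\mathbf 1_\Omega$ satisfies
\begin{equation}\label{EL0}
\diver J=0,\qquad\curl(H_{0,\ex}-\curl A^0)=J\qquad\text{in }\R^3 .
\end{equation}

\begin{lemma}\label{lem:B}
There exists $\theta=\theta(\Omega,b)\in(0,\frac12]$ such that
\begin{equation}\label{morrey}
\int_{B(x,r)}|J|^2\le Cr^{1+2\theta}\ \text{ for all }x,r,\qquad\|J\|_{L^4}^2\le C\ell^{\theta-1}.
\end{equation}
Moreover, any divergence-free $J'\in L^2(\R^3,\R^3)$ supported in $\overline\Omega$ is the curl of a field $B'$ which vanishes outside $\Omega$ and satisfies
\begin{equation}\label{potential}
\|B'\|_{C^{0,\alpha}(\R^3)}\le C\sup_{x,r}r^{-\frac12-\alpha}\|J'\|_{L^2(B(x,r))},
\end{equation}
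provided the right-hand side is finite.
\end{lemma}
\begin{proof}
The function $\phi^0$ solves the conormal problem for $\diver(\rho^2\nabla\phi^0)=\diver(\rho^2A^0)$, and $A^0$ is bounded in $L^6(\Omega)$. By the De Giorgi--Nash theorem, $\phi^0$ is bounded in $C^{0,\theta}(\overline\Omega)$. Caccioppoli's inequality then gives the first bound, for $\nabla\phi^0$ and hence for $J$. After rescaling by $\ell$, the coefficient $\rho^2$ is bounded in $C^{0,\alpha}$. The local $W^{1,4}$ estimate therefore reads
$$
\int_{\Omega\cap B(x,\ell)}|\nabla\phi^0|^4\le C\ell^{-3}\Big(\int_{\Omega\cap B(x,2\ell)}|\nabla\phi^0|^2\Big)^2+C\int_{\Omega\cap B(x,2\ell)}|A^0|^4 .
$$
Summing over a cover with bounded overlap gives $\|J\|_{L^4}^4\le C\ell^{2\theta-2}$.

If the supremum in \eqref{potential} is $1$, then $\int_{B(x,r)}|J'|\le Cr^{2+\alpha}$. By the usual dyadic estimate of the kernel, $B^*=\curl(-\Delta)^{-1}J'$ is bounded in $C^{0,\alpha}(\R^3)$. It is curl-free in $\R^3\setminus\overline\Omega$, which has trivial first homology by Alexander duality. Thus $B^*=\nabla f$ there. We extend $f$ to $\Omega$ with controlled $C^{1,\alpha}$ norm and take $B'=B^*-\nabla f$.
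\end{proof}

From now on, $B$ is any field with
\begin{equation}\label{B}
\curl B=J\ \text{ in }\R^3,\qquad B=0\ \text{ outside }\Omega,\qquad\|B\|_{C^{0,\alpha}(\R^3)}\le C .
\end{equation}
Since $\partial\Omega$ is connected, $B-B^0_\ep$ is the gradient of a function vanishing on $\partial\Omega$, which is $C^{1,\alpha}$ by Schauder theory. So $B$ may replace $B_\ep^0$ in $\RR(\ga)$ and in Theorem~\ref{thm:free}.

\subsection{A calibration for the isoflux problem}
The function $\psi$ below is the analog of Ma\~n\'e's action potential; see \cite{CIPP}. A dual description of the critical field also appears in \cite{BJOS}.

\begin{lemma}\label{lem:Z}
There is a Lipschitz function $\psi$, vanishing outside $\Omega$, such that $Z=B-\nabla\psi$ satisfies $|Z|\le\RR_\ep\rho^2$ a.e. Moreover, $c\le\RR_\ep\le C$.
\end{lemma}
\begin{proof}
Clearly $0\le\RR_\ep\le\|B\|_\infty/b$. Let $\psi(x)$ be the supremum of $\ip\gamma B-\RR_\ep|\rho^2\gamma|$ over paths $\gamma$ in $\overline\Omega$ from $\partial\Omega$ to $x$. Then $\psi=0$ on $\partial\Omega$ by the definition of $\RR_\ep$. For every segment $\gamma\subset\overline\Omega$ from $x$ to $y$ we have $\psi(y)\ge\psi(x)+\ip\gamma B-\RR_\ep|\rho^2\gamma|$. Hence $\psi$ is finite, its extension by zero is Lipschitz, and $|Z|\le\RR_\ep\rho^2$. Next,
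$$
\|J\|_{L^2}^2\le\int_\Omega J\cdot(A^0-\nabla\phi^0)=\int_\Omega J\cdot A^0=\int_\Omega Z\cdot\curl A^0\le C\RR_\ep .
$$
By \eqref{EL0}, $\|H_{0,\ex}-\curl A^0\|_{L^2}\le C\|J\|_{L^2}$, while $\curl A^0=\curl(J/\rho^2)$ in $\Omega$. Therefore $0<\|H_{0,\ex}\|_{H^{-1}(\Omega)}\le C\|J\|_{L^2}$.
\end{proof}

\subsection{Smoothing}
Let $\Omega_s=\{x\in\Omega:\dist(x,\partial\Omega)>s\}$, and let $\zeta_s$ be a standard radial mollifier supported in $B(0,s)$. Fix $V\in C_c^\infty(\R^3,\R^3)$ with $V\cdot\nu\ge5$ on $\partial\Omega$. There is $s_0\in(0,1)$ such that, for $s\le s_0$, the diffeomorphism $\Theta_s=\mathrm{id}+sV$ maps the complement of $\Omega_{4s}$ into the complement of $\Omega$. For a field $W$ vanishing outside $\Omega$, we set
$$\Theta_s^*W=(D\Theta_s)^TW\circ\Theta_s,\qquad W^s=\zeta_s*\Theta_s^*W\in C_c^\infty(\Omega,\R^3).$$
This operation maps $\nabla\psi$ to the gradient of a function in $C_c^\infty(\Omega)$, and
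\begin{equation}\label{smooth}
s^{-\alpha}\|W-W^s\|_\infty+[W^s]_\alpha+s\|\nabla W^s\|_\infty\le C\|W\|_{C^{0,\alpha}} .
\end{equation}

\subsection{Energy splitting and minimizers}
For a pair $(u,A)$ with $|u|\le1$, we abbreviate $F=F(u,A)$, $j=j(u,A)$, $\mu=\mu(u,A)$, and
$$N=N(u,A)=\int_\Omega\mu\cdot B=\int_\Omega(j+A)\cdot J .$$
The last equality follows by approximating $B$ by $B^s$. From the identity $\mu=\operatorname{Im}(\overline{\nabla_Au}\times\nabla_Au)+(1-|u|^2)\curl A$ we get
\begin{equation}\label{mass}
\|\mu\|_{L^1(\Omega)}\le CF .
\end{equation}
Write $(\uu,\A)=(\rho ue^{ih\phi^0},A+hA^0)$, and let $GL_M$ be the energy of the Meissner state. The splitting formula \cite[Proposition 1.1]{DR}, obtained by expanding the squares and using \eqref{rho} and \eqref{EL0}, states that
$$
GL_\ep(\uu,\A)=GL_M+F-hN-\frac{h^2}2\int_\Omega\frac{|J|^2}{\rho^2}(1-|u|^2).
$$
By \eqref{morrey}, for $|u|\le1$ it gives
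\begin{equation}\label{split}
F-hN-Ch^2\ep\ell^{\theta-1}F^{1/2}\le GL_\ep(\uu,\A)-GL_M\le F-hN .
\end{equation}

\begin{lemma}\label{lem:min}
If $(\uu,\A)$ is a global minimizer and $h\le\ep^{-1/2}$, then $|u|\le1$, $|u|$ is continuous in $\overline\Omega$, and
\begin{gather}
\int_\Omega|\nabla_\A(\uu/\rho)|^2+\frac{(1-|u|^2)^2}{\ep^2}+\int_{\R^3}|\curl\A-H_\ex|^2\le Ch^2,\label{apriori}\\
\|1-|u|\|_\infty^8\le CF/\ep.\label{clear}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{rho}, $GL_\ep(\rho v,\A)$ differs by a constant from
$$\frac12\int_\Omega\rho^2|\nabla_\A v|^2+\frac{\rho^4}{2\ep^2}(1-|v|^2)^2+\frac12\int_{\R^3}|\curl\A-H_\ex|^2 .$$
Truncation gives $|u|\le1$, and comparison with the Meissner state gives \eqref{apriori}. In the gauge where $\diver\A=0$ in $\Omega$ and $\A\cdot\nu=0$, we have $\|\A\|_{L^6(\Omega)}\le Ch$ and
$$-\Delta\uu=-2i\diver(\A\uu)-|\A|^2\uu+\ep^{-2}\uu(a_\ep-|\uu|^2),\qquad\partial_\nu\uu=0 .$$
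After rescaling by $\ep$, the potential has $L^6$ norm at most $C\ep^{1/2}h\le C$. Local $W^{1,6}$ estimates give $[\uu]_{1/2}\le C\ep^{-1/2}$, and the same bound follows for $|u|$. If $1-|u(x)|=\delta$, then $1-|u|\ge\delta/2$ in $\Omega\cap B(x,c\delta^2\ep)$. Hence $F\ge c\delta^8\ep$.
\end{proof}

\section{Lower bound for the free energy}\label{sec:lower}
In this section $(u,A)$ is any pair with $|u|\le1$ and $F<\infty$.

\subsection{Averaging over circles}
Let $\DD(z,n,r)$ be the disk with center $z$, unit normal $n$, and radius $r$, and let $\CC=\CC(z,n,r)$ be its oriented boundary. With $\mathrm dn$ the uniform probability measure on $\mathbb S^2$, we put
$$\mathrm d\lambda_r=\frac{\mathrm dz\dd n}{\pi^2r^2},\qquad\mathrm d\lambda=\mathrm d\lambda_r\frac{\mathrm dr}r .$$

\begin{lemma}\label{lem:bessel}
For $g\in L^2(\R^3,\R^3)$ we have $\int\big(\oint_\CC g\big)^2\dd\lambda\le\int_{\R^3}|g|^2$.
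\end{lemma}
\begin{proof}
By Stokes' theorem, the Fourier transform of $z\mapsto\oint_{\CC(z,n,r)}g$ is
$$i(\xi\times\hat g)\cdot n\ \frac{2\pi r\,\mathrm J_1(r|\xi\times n|)}{|\xi\times n|},$$
where $\mathrm J_1$ is the Bessel function. We have $\int_0^\infty\mathrm J_1(t)^2\frac{\mathrm dt}t=\frac12$. In spherical coordinates with axis $\xi$, one finds $\int|a\cdot n|^2|\xi\times n|^{-2}\dd n=|a|^2/(2|\xi|^2)$ for $a\perp\xi$. By Plancherel's theorem, the left-hand side equals $\int|\xi\times\hat g|^2|\xi|^{-2}\dd\xi$.
\end{proof}

Let $\tilde u=u/\max(|u|,\frac12)$, $\tilde\jmath=j(\tilde u,A)$, and $\tilde\mu=\mu(\tilde u,A)$. Then $\tilde\jmath=j/\max(|u|,\frac12)^2$, and
\begin{equation}\label{tilde}
\|\tilde\mu\|_{L^1}+\|\tilde\jmath\|_{L^2}^2\le CF,\qquad\|\tilde\jmath-j\|_{L^1}\le4\int_\Omega(1-|u|^2)|\nabla_Au|\le C\ep F .
\end{equation}
In what follows we only use circles with $z\in\Omega_r$. For almost all of them, $u|_\CC\in H^1$ and we can define
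$$Q(\CC)=\oint_\CC(\tilde\jmath+A)=\int_\DD\tilde\mu\cdot n .$$
Call $\CC$ \emph{good} if $|u|\ge\frac12$ on $\CC$, and \emph{bad} otherwise. On a good circle, $Q=2\pi\deg(\tilde u,\CC)\in2\pi\Z$. Let
$$e=|\nabla|u||^2+\ep^{-2}(1-|u|^2)^2,\qquad S=\int_\Omega e\le CF .$$
On a bad circle, either $|u|\le\frac34$ everywhere or $|u|$ crosses $[\frac12,\frac34]$. If $r\ge\ep$, both cases give $\int_\CC e\ge c/\ep$. Integrating in $z$ and $n$, we obtain
\begin{equation}\label{bad}
\lambda_r(\{\text{bad circles}\})\le C\ep S/r\qquad\text{for }r\ge\ep .
\end{equation}

We allow the weight to depend on the scale, which will be needed in Section~\ref{sec:sharp}. For a Borel function $w:\R^3\times(0,\infty)\to[b,1]$, define
$$
m(r)=\pi\int w(z,r)|Q|\dd\lambda_r=\int_{\mathbb S^2}\int_{\Omega_r}w(z,r)\Big|\fint_{\DD(z,n,r)}\tilde\mu\cdot n\Big|\dd z\dd n .
$$
Let $\omega$ be a continuous function such that, for every circle $\CC(z,n,r)$ with $r\le\frac12$,
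\begin{equation}\label{omega}
\fint_\CC|\rho^2-w(z,r)|+r\int_r^\infty\sup_{|z'-z|\le2r'}|w(z',r')-w(z,r)|\frac{\mathrm dr'}{r'^2}\le\omega(r).
\end{equation}
For $w(z,r)=\rho^2(z)$ one may take $\omega(r)=C\Lambda r^\alpha$.

\begin{prop}\label{prop:circles}
There is $K_1=K_1(b)\ge2$ such that, for any function $\rho$ with $b\le\rho^2\le1$ and any $w,\omega$ as above,
$$
F\ge\frac14\int_{\R^3}|\curl A|^2+\int_0^{1/2}\Big(1-K_1\big(\omega(r)+r+\ep/r\big)\Big)_+m(r)\frac{\mathrm dr}r .
$$
\end{prop}
\begin{proof}
Let $\omega_1(r)=\omega(r)+r+\ep/r$ and $I=\{r\le\frac12:K_1\omega_1(r)<1\}$, so that $I\subset[K_1\ep,\frac12]$. Set $\sigma(\CC)=\operatorname{sign}Q(\CC)$ if $r\in I$, $z\in\Omega_r$, and $|Q(\CC)|\ge2\pi$. Otherwise set $\sigma(\CC)=0$. Let $p(r)=\int|\sigma|\dd\lambda_r$.

\step1{A test field}
By Fubini's theorem, $\mathrm d\mathcal H^1|_\CC(x)\dd\lambda_r(\CC)=\mathrm d\lambda_r^x(\CC)\dd x$, where $\lambda_r^x$ is a measure of mass $2/(\pi r)$ on the circles of radius $r$ through $x$. With $\tau_\CC$ the unit tangent, define
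$$
Y(x)=2\pi\int_I\int w\sigma\,\tau_\CC(x)\dd\lambda_r^x\frac{\mathrm dr}r,\qquad G_r(x)=\int|\sigma|\dd\lambda_r^x .
$$
Then $Y=0$ outside $\Omega$, and
\begin{equation}\label{G}
\int g\cdot Y=2\pi\int w\sigma\oint_\CC g\dd\lambda,\qquad G_r\le\frac Cr,\qquad\int G_r=2\pi r\,p(r).
\end{equation}
Ordering the four radii, we find
\begin{equation}\label{Y4}
\int|Y|^4\le C\int\int_IG_r\Big(\int_r^\infty G_{r'}\frac{\mathrm dr'}{r'}\Big)^3\frac{\mathrm dr}r\dd x\le C\int_I\frac{p(r)}{r^2}\frac{\mathrm dr}r .
\end{equation}

\step2{The weighted norm of $Y$}
Define $Y'$ like $Y$, with $\sqrt w$ in place of $w$. Lemma~\ref{lem:bessel} and duality give $\int|Y'|^2\le4\pi^2\int w|\sigma|\dd\lambda$.

The difference $\rho^{-2}|Y|^2-|Y'|^2$ at $x$ is a double integral over pairs of circles through $x$. If $w,w'$ are their weights, the integrand carries the factor $ww'\rho^{-2}(x)-\sqrt{ww'}$, which is at most $C(|\rho^2(x)-w|+|w'-w|)$ in absolute value. By symmetry we may assume that the radii satisfy $r\le r'$, and then $|z'-z|\le2r'$. We integrate over the larger circle using that $\lambda_{r'}^x$ has mass $C/r'$, and then over $x$ on the smaller circle. By \eqref{omega}, the result is
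\begin{equation}\label{Y2}
\frac12\int\frac{|Y|^2}{\rho^2}\le2\pi^2\int w|\sigma|\dd\lambda+C\int_I\omega(r)p(r)\frac{\mathrm dr}r .
\end{equation}

\step3{The vector potential}
The Cauchy--Schwarz inequality gives $\int(\oint_\CC A)^2\dd\lambda_r\le r^2\|\curl A\|_{L^2}^2$. Hence
\begin{equation}\label{AY}
\Big|\int A\cdot Y\Big|\le C\int_Ip(r)^{\frac12}\,r\|\curl A\|_{L^2}\frac{\mathrm dr}r\le\frac14\|\curl A\|_{L^2}^2+C\int_Ir\,p(r)\frac{\mathrm dr}r .
\end{equation}

\step4{Conclusion}
We have $|\nabla_Au|^2=|\nabla|u||^2+|j|^2/|u|^2$ and $|\tilde\jmath|^2\le(1+4(1-|u|^2))|j|^2/|u|^2$, where the quotient is $0$ on $\{u=0\}$. Two applications of Young's inequality give
$$
\tilde\jmath\cdot Y\le\frac{\rho^2}2\frac{|j|^2}{|u|^2}+\frac{|Y|^2}{2\rho^2}+\frac{b^2}{8\ep^2}(1-|u|^2)^2+C\ep^2|Y|^4 .
$$
Integrating and using \eqref{G}--\eqref{AY}, we obtain
$$
F-\frac14\|\curl A\|_{L^2}^2\ge cS+\int_{\{\sigma\ne0\}}\big(2\pi w|Q|-2\pi^2w-C\omega_1(r)\big)\dd\lambda,
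$$
with $c,C$ depending only on $b$. Since $|Q|\ge2\pi$ where $\sigma\neq0$, the integrand is at least $(1-K_1\omega_1)\pi w|Q|$ for $K_1$ large. If $r\in I$ and $\sigma=0$, then $Q=0$ on good circles and $|Q|<2\pi$ on bad ones. By \eqref{bad}, such circles contribute at most $\int_IC\ep Sr^{-2}\dd r\le CS/K_1$ to $\int_Im(r)\frac{\mathrm dr}r$. This is less than $cS$ for $K_1$ large.
\end{proof}

\subsection{Vorticity estimates}
Let $\mu_s=\zeta_s*\tilde\mu$ in $\Omega_s$. Estimate \eqref{crude} below is a variant of the Jacobian estimate of Jerrard and Soner \cite{JS}.

\begin{lemma}\label{lem:vort}
Let $W$ be a continuous vector field vanishing outside $\Omega$, and let $\gamma\in(0,1]$. Then
\begin{gather}
\Big|\int(\mu-\tilde\mu)\cdot W\Big|\le C\ep^{\alpha/2}\|W\|_{C^{0,\alpha}}F,\label{diff}\\
\Big|\int\tilde\mu\cdot W\Big|\le C\Big(\frac{\|W\|_\infty}{\lep}+\ep^{\gamma/4}[W]_\gamma\Big)F,\label{crude}\\
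|N|\le C\ep^{\alpha/2}F\qquad\text{if }\inf_\Omega|u|>0.\label{nozero}
\end{gather}
Moreover, if $r\le s^2\le s_0^2$ and $w^s(x)=\inf_{B(x,s)}w(\cdot,r)$, then
\begin{equation}\label{mr}
m(r)\ge\frac12\int_{\Omega_{4s}}w^s|\mu_s|-C\Big(\frac s\lep+\ep^{1/4}\Big)F .
\end{equation}
\end{lemma}
\begin{proof}
Write $W=W^s+(W-W^s)$ with $s=\sqrt\ep$, and integrate the first part by parts. Then \eqref{diff} follows from \eqref{smooth}, \eqref{mass}, and \eqref{tilde}.

Let $m_1$ be the function $m$ for $w\equiv1$. By Fubini's theorem,
$$
3\iint_{\Omega_r\times\mathbb S^2}(W(z)\cdot n)\fint_{\DD(z,n,r)}\tilde\mu\cdot n=3\iint_{\Omega\times\mathbb S^2}(\tilde\mu(x)\cdot n)\fint_{\DD(x,n,r)}\mathbf 1_{\Omega_r}W\cdot n .
$$
As $W=0$ on $\partial\Omega$, we have $|\mathbf 1_{\Omega_r}W-W(x)|\le2r^\gamma[W]_\gamma$ on $\DD(x,n,r)$. Since $3\int n\otimes n\dd n=\mathrm{Id}$, it follows that
\begin{equation}\label{m1}
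\Big|\int\tilde\mu\cdot W\Big|\le3\|W\|_\infty m_1(r)+Cr^\gamma[W]_\gamma F .
\end{equation}
Apply Proposition~\ref{prop:circles} with $\rho^2$ and $w$ replaced by the constant $b$, which only lowers $F$, and with $\omega=0$. It provides $r\in[\ep^{1/2},\ep^{1/4}]$ with $m_1(r)\le CF/\lep$. This proves \eqref{crude}.

If $\inf|u|>0$, then $u=|u|e^{i\varphi}$ with $\varphi\in H^1(\Omega)$, so $Q=0$ on almost every good circle. Also $\int Q^2\dd\lambda_r\le CF$ for $r\le1$, by the Cauchy--Schwarz inequality. Thus \eqref{bad} gives $m_1(r)\le C(\ep/r)^{1/2}F$. Taking $r=\sqrt\ep$ in \eqref{m1} and using \eqref{diff}, we get \eqref{nozero}.

Finally, convolve in $z$ with $\zeta_s$ inside the absolute value defining $m(r)$. Since $\int|a\cdot n|\dd n=|a|/2$, we get
$$
m(r)\ge\iint_{\Omega_{4s}\times\mathbb S^2}w^s(x)\Big|\fint_{\DD(x,n,r)}\mu_s\cdot n\Big|\ge\frac12\int_{\Omega_{4s}}w^s|\mu_s|-r\int_{\Omega_{3s}}|\nabla\mu_s| .
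$$
Using \eqref{crude} with $\gamma=1$ and $W=\partial_i\zeta_s*g$, where $|g|\le\mathbf 1_{\Omega_{3s}}$, we bound the last integral by $C(s^{-1}\lep^{-1}+\ep^{1/4}s^{-2})F$. This proves \eqref{mr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Replacing $(u,A)$ by $(\bar u,-A)$ if necessary, we assume $N\ge0$. Take $w(z,r)=\rho^2(z)$ and $r_1=c\Lambda^{-2/\alpha}$ with $c$ small. We may assume $r_1>\ep$, since otherwise the statement is trivial for $K$ large.

Let $r\le r_1$ and $s=\sqrt r$. By \eqref{diff}, and by \eqref{crude} and \eqref{smooth} applied to $B-B^s$,
$$\Big|N-\int\tilde\mu\cdot B^s\Big|\le C\Big(\frac{s^\alpha}\lep+\ep^{\alpha/4}\Big)F .$$
Since $\diver\tilde\mu=0$, Lemma~\ref{lem:Z} gives
$$
\int\tilde\mu\cdot B^s=\int\tilde\mu\cdot Z^s=\int_{\Omega_{4s}}\mu_s\cdot\Theta_s^*Z\le\RR_\ep(1+C\Lambda s^\alpha)\int_{\Omega_{4s}}w^s|\mu_s| .
$$
Together with \eqref{mr} and $\RR_\ep\ge c$, this yields
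$$
m(r)\ge(1-C\Lambda r^{\alpha/2})\frac N{2\RR_\ep}-C\Big(\frac{r^{\alpha/2}}\lep+\ep^{\alpha/4}\Big)F .
$$
We insert this in Proposition~\ref{prop:circles} for $r\in[\ep,r_1]$. On this interval, the functions $\Lambda r^{\alpha/2}$, $\omega(r)$, $r$, and $\ep/r$ have bounded integrals with respect to $\mathrm dr/r$. Therefore
$$\Big(1+\frac C\lep\Big)F\ge\Big(\log\frac{r_1}\ep-C\Big)\frac N{2\RR_\ep},$$
and the theorem follows.
\end{proof}

\section{Upper bound for the free energy}\label{sec:upper}
\subsection{Choice of the curve}
Since $\partial\Omega$ is $C^2$, any $x,y\in\overline\Omega$ are joined by a shortest path in $\overline\Omega$ of length at most $(1+C|x-y|)|x-y|$.

\begin{lemma}\label{lem:curve}
We have $c\le D_\ep\le C\sqrt\lep$. There is a curve $\ga\in\XX$, parametrized by arc length on $[0,L]$, such that
\begin{equation}\label{opt}
c\le L\le CD_\ep,\qquad0<\frac{\lep}{2\RR(\ga)}\le\Hc+CD_\ep .
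\end{equation}
Moreover, for a constant $c_0>0$ and $\kappa=cL/\lep$, the distance $d(s,t)=|\ga(s)-\ga(t)|$ satisfies
\begin{align}
d(s,t)&\ge\max\big(c,\,1-C\Lambda|s-t|^\alpha\big)|s-t|&&\text{if }|s-t|\le c_0,\label{local}\\
d(s,t)&\ge\kappa\min\big(|s-t|,\,L-|s-t|\big)&&\text{for all }s,t.\label{global}
\end{align}
\end{lemma}
\begin{proof}
Write $P(\gamma)=|\rho^2\gamma|$. By \eqref{B},
\begin{equation}\label{small}
|\ip\gamma B|\le C|\gamma|^{1+\alpha}\qquad\text{for }\gamma\in\XX .
\end{equation}
Indeed, we may subtract the constant $B(\gamma(0))$ from $B$ if $\gamma$ is closed, and this constant is zero otherwise. Hence either $|\gamma|\ge c$ or $\RR(\gamma)\le\RR_\ep/2$, so $D_\ep\ge c$.

\step1{Upper bound for $D_\ep$}
Take $\gamma\in\XX$ with $\RR(\gamma)\ge\RR_\ep-\lep^{-1}$. If $|\gamma|\le\sqrt\lep$, we are done. Otherwise, cut $\gamma$ into arcs with lengths between $\frac12\sqrt\lep$ and $\sqrt\lep$. One of them has ratio at least $\RR(\gamma)$. Closing it by a shortest path changes its length and its circulation by $O(1)$, and hence its ratio by $O(\lep^{-1/2})$. Thus $D_\ep\le C\sqrt\lep$.

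\step2{A penalized problem}
Let $\delta=\lep^{-1}$ and
$$\mathfrak q=\inf\Big\{\frac{P(\gamma)+\delta P(\gamma)^2}{\ip\gamma B}:\gamma\in\XX,\ \ip\gamma B>0\Big\}.$$
The quotient equals $(1+\delta P(\gamma))/\RR(\gamma)$. Testing with a curve that attains $D_\ep$ up to a factor $2$ gives $\mathfrak q\le\RR_\ep^{-1}+C\delta D_\ep\le C$. Along a minimizing sequence the lengths are bounded above, and they are bounded below by \eqref{small}. Under uniform convergence with bounded length, the circulation is continuous and $P$ is lower semicontinuous. So there is a minimizer $\ga$, and the bound on $\mathfrak q$ gives \eqref{opt}. We have
\begin{equation}\label{pen}
P(\gamma)+\delta P(\gamma)^2-\mathfrak q\ip\gamma B\ge0\quad\text{for all }\gamma\in\XX,\text{ with equality for }\ga .
\end{equation}

\step3{Surgery}
Fix $s<t$. Let $P_1$ be the weighted length of $\ga|_{[s,t]}$, and let $P_2=P(\ga)-P_1$. Join $\ga(s)$ to $\ga(t)$ by a shortest path, and let $P_0\le Cd(s,t)$ be its weighted length. Let $\gamma_1$ be the loop formed by the arc and the reversed path. Let $\gamma_2\in\XX$ be obtained from $\ga$ by replacing the arc with the path. Then $P(\gamma_i)=P_i+P_0$ and $\ip{\gamma_1}B+\ip{\gamma_2}B=\ip\ga B$.

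If $P_1>P_0$, then \eqref{pen} for $\gamma_2$ gives $P_1-P_0\le\mathfrak q\ip{\gamma_1}B$. By \eqref{small}, in all cases
$$P_1\le P_0+C|s-t|^{1+\alpha}.$$
Now \eqref{local} follows, because $b\le\rho^2\le1$ and $\rho^2$ oscillates by at most $C\Lambda|s-t|^\alpha$ on $\gamma_1$.

Adding \eqref{pen} for $\gamma_1$ and $\gamma_2$, and subtracting the equality for $\ga$, we get
$$\delta P_1P_2\le P_0\big(1+\delta P(\ga)+\delta P_0\big)\le Cd(s,t).$$
Since $P_1P_2\ge b^2|s-t|(L-|s-t|)$, this is \eqref{global}. In particular, $\ga$ is simple. The same argument with $\delta\to0$ shows that $\RR_\ep$ is also the supremum over simple curves.
\end{proof}

\subsection{The test configuration}
\begin{prop}\label{prop:upper}
Let $\ga\in\XX$ have length $L\in[c,\lep]$ and satisfy \eqref{local} and \eqref{global} for some $\kappa\ge c/\lep$. Then there is $v\in H^1(\Omega,\C)$ with $|v|\le1$ such that
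\begin{gather*}
F(v,0)\le\pi|\rho^2\ga|\lep+CL\log\Lambda+CL^2\log\Big(2+\frac1{\kappa L}\Big),\\
|N(v,0)-2\pi\ip\ga B|\le\ep^{\alpha/4}.
\end{gather*}
\end{prop}
\begin{proof}
For a curve $\gamma$, not necessarily closed, let
$$X_\gamma=\int k_{\gamma(s),\gamma'(s)}\dd s,\qquad k_{p,\tau}(x)=\frac12\frac{p-x}{|p-x|^3}\times\tau .$$

\step1{Construction}
If $\ga$ is open, with endpoints $p_0,p_1$, we close it by a curve $\ga_*$ of bounded length. This curve follows the outer normals at $p_0$ and $p_1$ up to a small fixed distance from $\Omega$, and otherwise lies on the parallel surface at that distance. Then $|X_{\ga_*}(x)|\le C|x-p_0|^{-1}+C|x-p_1|^{-1}$ in $\Omega$. If $\ga$ is closed, we set $X_{\ga_*}=0$.

By \eqref{local}, each subarc $\gamma$ of $\ga$ of length at most $c_0$ satisfies $|X_\gamma|\le C/\dist(\cdot,\gamma)$. Hence
\begin{equation}\label{Lp}
\|X_{\ga_*}\|_{L^{5/2}(\Omega)}\le C,\qquad\|X_\ga\|_{L^{5/3}(\Omega)}\le CL .
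\end{equation}
The sum $X=X_\ga+X_{\ga_*}$ is the Biot--Savart field of a closed curve. Thus $\curl X=2\pi\ga$ in $\Omega$, and $X=\nabla\varphi$ off the curve, for some $\varphi$ defined modulo $2\pi$. We set
$$v=fe^{i\varphi},\qquad f=\min\big(1,(\ep^{-1}\dist(\cdot,\ga)-1)_+\big).$$
The set $\{f<1\}$ has volume at most $C\ep^2L$. Since $X_\ga$ is harmonic off $\ga$, it coincides with $\zeta_\ep*X_\ga$ where $f>0$. By \eqref{Lp},
\begin{equation}\label{Fv}
F(v,0)\le\frac12\int_{\R^3}\rho^2|\zeta_\ep*X_\ga|^2+CL .
\end{equation}

\step2{Reduction to a double integral}
Let $\tau,\tau'$ be unit vectors, $d=|p-p'|$, and $\mathbf e=(p-p')/d$. We have $k_{p,\tau}=2\pi\curl(-\Delta)^{-1}(\tau\delta_p)$, and the kernel of $\curl\curl(-\Delta)^{-2}$ is the Oseen tensor. Therefore
$$
\int_{\R^3}k_{p,\tau}\cdot k_{p',\tau'}=\frac\pi{2d}\big(\tau\cdot\tau'+(\tau\cdot\mathbf e)(\tau'\cdot\mathbf e)\big)\le\frac\pi d .
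$$
If both fields are convolved with $\zeta_\ep$, the bound becomes $\min(\pi/d,C/\ep)$, because $1/|x|$ is superharmonic. Moreover, $|\zeta_\ep*k_{p,\tau}|\le C|x-p|^{-2}$, and by scaling
$$\int_{\R^3}\frac{|\rho^2(x)-\rho^2(p)|}{|x-p|^2|x-p'|^2}\dd x\le C\frac{\min(1,\Lambda d^\alpha)}d .$$
With $d=d(s,t)$, we conclude that
\begin{equation}\label{double}
\int_{\R^3}\rho^2|\zeta_\ep*X_\ga|^2\le\int_0^L\!\!\int_0^L\Big[\rho^2(\ga(s))\min\Big(\frac\pi d,\frac C\ep\Big)+C\frac{\min(1,\Lambda d^\alpha)}d\Big]\dd t\dd s .
\end{equation}

\step3{Energy estimate}
Fix $s$. We split the range $|t-s|\le c_0$ at $|t-s|=\ep$ and $|t-s|=c\ell$. By \eqref{local}, it contributes at most $2\pi\rho^2(\ga(s))\lep+C\log\Lambda$ to the inner integral.

In the remaining range the integrand is at most $C/d$. Cut this range into consecutive intervals $I$ of length $c_0$, except for at most two shorter ones. If $t_I$ minimizes $d(s,\cdot)$ on $\overline I$, then \eqref{local} gives $c|t-t_I|\le d(t,t_I)\le2d(s,t)$ for $t\in I$. Hence, by \eqref{global},
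$$\int_I\frac{\mathrm dt}{d(s,t)}\le C\log\Big(2+\frac1{\kappa d_I}\Big),\qquad d_I=\inf_{t\in I}\min(|s-t|,L-|s-t|).$$
For each integer $i\ge0$, a bounded number of intervals have $d_I\in[i,i+1)$. Also $d_I\ge\min(c_0,s,L-s)$ for all $I$. Summing over $I$ and integrating in $s$, we get at most $CL^2\log(2+\frac1{\kappa L})$. With \eqref{Fv} and \eqref{double}, this proves the energy bound.

\step4{Vorticity estimate}
Let $s=\sqrt\ep$. Since $j(v,0)=f^2X$, \eqref{smooth} and \eqref{Lp} give
$$
\Big|\int\mu(v,0)\cdot B^s-2\pi\ip\ga{B^s}\Big|=\Big|\int(1-f^2)X\cdot\curl B^s\Big|\le\frac{CL}s(\ep^2L)^{2/5}.
$$
By \eqref{mass}, replacing $B^s$ by $B$ costs at most $Cs^\alpha(F(v,0)+L)$. Both $L$ and $F(v,0)$ are bounded by powers of $\lep$, so the claim follows.
\end{proof}

\section{Bounds for the first critical field}\label{sec:main}
We first dispose of fields that are much larger than $\lep$.

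\begin{lemma}\label{lem:large}
There is $M_0>0$ such that, for $\ep$ small and $M_0\lep\le h\le\ep^{-\eta}$, every global minimizer has a zero in $\overline\Omega$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of pinning terms and of minimizers without zeros, with $\ep\to0$, $h/\lep\to\infty$, and $h\le\ep^{-\eta}$. Choose the gauge in which $\A-hA_{0,\ex}$ is divergence-free and in $\dot H^1(\R^3)$. The current $\JJ=-j(\uu,\A)\mathbf 1_\Omega$ satisfies $\JJ=\curl(H_\ex-\curl\A)$. By \eqref{apriori}, along a subsequence, $\JJ/h\rightharpoonup\JJ_*$ weakly in $L^2$ and $\A/h$ converges strongly in $L^2(\Omega)$.

Let $v$ be Lipschitz. Testing the equation for $\uu$ with $(1-|v|^2)\uu$ gives
$$
0\le GL_\ep(\uu v,\A)-GL_\ep(\uu,\A)=\int_\Omega\frac{|\uu|^2}2|\nabla v|^2+\frac{|\uu|^4}{4\ep^2}(1-|v|^2)^2-\JJ\cdot j(v,0).
$$
Fix a unit vector $\mathbf e$, and let $x'$ be the projection of $x$ on $\mathbf e^\perp\simeq\C$. Taking $v=(x'-y)/\max(|x'-y|,\ep)$ and its conjugate, we find $|\int\JJ\cdot j(v,0)|\le C\lep$, uniformly in $y\in\mathbf e^\perp$. We integrate against $\Delta g(y)$, with $g\in C_c^\infty(\mathbf e^\perp)$, and divide by $h$. In the limit,
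$$\int\JJ_*\cdot(\mathbf e\times\nabla g(x'))\dd x=0 .$$
Thus $\hat\JJ_*(\xi)\cdot(\mathbf e\times\xi)=0$ whenever $\mathbf e\perp\xi$. Since $\diver\JJ_*=0$, we conclude that $\JJ_*=0$.

It follows that $\|H_\ex-\curl\A\|_{L^2}^2=\int\JJ\cdot(hA_{0,\ex}-\A)=o(h^2)$, so $\A/h\to A_{0,\ex}$ in $L^2(\Omega)$. Writing $\uu=|\uu|e^{i\varphi}$ with $\varphi\in H^1(\Omega)$, we also get
$$\int_\Omega|\uu|^2|\A-\nabla\varphi|^2=\int\JJ\cdot(\A-\nabla\varphi)=\int\JJ\cdot\A=o(h^2).$$
Fix $n$ and $r$. By \eqref{apriori}, $\ep S\le C\ep^{1-2\eta}\to0$. As in \eqref{bad}, the set of centers of bad circles therefore has measure tending to zero. Along a subsequence, for a.e.\ $z\in\Omega_r$, the circle $\CC(z,n,r)$ is eventually good and
$$\oint_\CC A_{0,\ex}=\lim h^{-1}\oint_\CC(\A-\nabla\varphi)=0 .$$
Hence $H_{0,\ex}\equiv0$ in $\Omega$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:crit}
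Fix $M>0$. Let $\ep$ be small, $h\le M\lep$, and let $(\uu,\A)$ be a global minimizer.
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=*]
\item If $\ell\ge c\ep^{1/3}$ and $hN\le(1-\lep^{-2})F$, then $\|1-|u|\|_\infty\le\ep^{1/25}$.
\item If $F(v,0)-hN(v,0)\le-1$ for some $v$ with $|v|\le1$, then $\uu$ has a zero in $\overline\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $GL_\ep(\uu,\A)\le GL_M$, \eqref{split} gives $F\le C\lep^8\ep^{4/3}$. We conclude by \eqref{clear}.

(b) By \eqref{split} applied to $(v,0)$, we have $GL_\ep(\uu,\A)\le GL_M-1$. If $\uu$ had no zero, then \eqref{nozero}, \eqref{split}, and $\ell\ge c\ep$ would give
$$GL_\ep(\uu,\A)-GL_M\ge\tfrac12F-Ch^2\ep^\theta F^{1/2}\ge-Ch^4\ep^{2\theta}>-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $\RR_\ep$ and $D_\ep$ are in Lemmas~\ref{lem:Z} and~\ref{lem:curve}.

For (i), take $K$ large. Then $0\le h\le\Hc-K\log\Lambda$ forces $\ell\ge\ep^{1/3}$. Theorem~\ref{thm:free} gives $h_1|N|\le F$ for some $h_1$ with $h+1\le h_1\le C\lep$. Hence $hN\le(1-c/\lep)F$, and Lemma~\ref{lem:crit}(a) applies.

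For (iii), we may assume $h\le M_0\lep$ by Lemma~\ref{lem:large}. The function $E(x)=x\log(2+\lep/x^2)$ satisfies $E(x)\le C'E(y)$ whenever $x\le Cy$. Let $v$ be given by Proposition~\ref{prop:upper} for the curve of Lemma~\ref{lem:curve}. By \eqref{opt}, we have $\ip\ga B\ge cL\ge c^2$ and
$$
F(v,0)-hN(v,0)\le2\pi\ip\ga B\big(\Hc+C\log\Lambda+CE(D_\ep)-h\big)+o(1).
$$
This is at most $-1$ for $K$ large, so Lemma~\ref{lem:crit}(b) applies. Finally, $E(D_\ep)\le C\sqrt\lep$, which gives (ii) after increasing $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\rho\equiv1$ and $\Lambda=2$, so the first claim is Theorem~\ref{thm:main}(i). The field $B$ does not depend on $\ep$. A simple maximizer satisfies \eqref{pen} with $\delta=0$ and $\mathfrak q=\RR_\ep^{-1}$. Hence it satisfies \eqref{local}, for every choice of base point if it is closed. By compactness, \eqref{global} holds with a fixed $\kappa>0$. We conclude as in the proof of (iii).
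\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use coordinates $(\sigma,\phi,\vartheta)$, where $\vartheta$ is the angle around the $x_3$-axis and
$$\sigma e^{i\phi}=(x_1^2+x_2^2)^{1/2}-2+ix_3 .$$
Let $e_\vartheta$ be the unit azimuthal vector. Fix $b<\beta_1<\beta<1$ and a smooth cutoff $0\le\chi_0\le1$ which equals $1$ on $[0,\frac74]$ and $0$ on $[\frac{15}8,\infty)$. Set
$$B_0=\chi_0(\sigma)e_\vartheta,\qquad J_0=\curl B_0,\qquad H_{0,\ex}=B_0+\beta^{-1}\curl J_0 .$$
These fields are smooth, divergence-free, and compactly supported in $\Omega$. By \eqref{EL0}, $J_0$ is the Meissner current for the constant weight $\rho^2=\beta$, with $A^0=J_0/\beta$ and $\phi^0=0$.

\step1{Prescribing the profile}
In each example we choose a smooth $\rho$ such that $\rho^2$ takes values in a fixed compact subset of $(b,1)$ and $|\nabla^i\rho|\le Ct^{-i}$ for $i=1,2$. It will oscillate by a fixed amount over a distance of order $t$, so that $\|\nabla\rho\|_\infty\asymp t^{-1}$ and $\Lambda\asymp t^{-\alpha}$ for every $\alpha$. Finally, $\rho^2=\beta$ outside a set $T\subset\{\sigma<2\}$ with $|T|\le Ct$. Then $a_\ep=\rho^2-\ep^2\Delta\rho/\rho$ takes values in $[b,1]$, and its profile is $\rho$.

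Subtract the Euler--Lagrange equations of \eqref{london} for the weights $\rho^2$ and $\beta$, and test with the difference of the solutions. As $J_0$ is bounded, this gives $\|J-J_0\|_{L^2}\le C|T|^{1/2}$. By \eqref{morrey} and $\alpha\le\theta/2$, the right-hand side of \eqref{potential} for $J'=J-J_0$ is at most $Ct^c$. Fixing $q\ge10$ large, we may thus choose $B$ in \eqref{B} with
\begin{equation}\label{BB0}
\|B-B_0\|_\infty\le\lep^{-5}.
\end{equation}

\step2{A coil}
We begin the proof of (a). Let $t=\lep^{-q}$, $k=\lfloor\sqrt\lep\rfloor$, and let $\ga_k$ be the closed curve $\sigma=1$, $\vartheta=k\phi$. Let $T$ be its $t$-neighborhood. Take $\beta_1\le\rho^2\le\beta$ with $\rho^2=\beta_1$ on $\ga_k$. The tangent to $\ga_k$ makes an angle $O(1/k)$ with $e_\vartheta$. Hence $\RR(\ga_k)\ge\beta_1^{-1}-Ck^{-2}$, and
\begin{equation}\label{Hcex}
\Hc\le\tfrac12\beta_1\lep+C .
\end{equation}
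Consider a global minimizer with $h\le\lep$. Let $T'$ be the $2t$-neighborhood of $\ga_k$, and put
$$N'=\int\mu_t\cdot B_0,\qquad\mathfrak m=\int_{\Omega_{4t}\setminus T'}|\mu_t| .$$
By \eqref{mass}, \eqref{diff}, and \eqref{BB0}, both $N$ and $\int\mu\cdot B_0$ equal $N'+O(\lep^{-5}F)$. If $N'<0$, Lemma~\ref{lem:crit}(a) applies at once, so assume $N'\ge0$. We use Proposition~\ref{prop:circles} with $w=\rho^2$, and \eqref{mr} with $s=t$ and $r\le t^2$. Since $|B_0|\le1$, we get
\begin{equation}\label{coil}
(1+Ct)F\ge\tfrac12\big(\lep-C\log\lep\big)\big(\beta_1N'+(\beta-\beta_1)\mathfrak m\big)+\tfrac14\|\curl A\|_{L^2}^2 .
\end{equation}
The next two steps show that a small vorticity must leave the coil, while a large one carries magnetic energy.

\step3{Quantization along the coil}
We claim that
\begin{equation}\label{quant}
\dist(N',8\pi^2k\Z)\le Ck\,\mathfrak m+C\lep^{-5}F .
\end{equation}
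Let $\chi_1\in C_c^\infty(\frac14,\frac74)$ equal $1$ on $[\frac12,\frac32]$. Set $\Xi=\chi_1(\sigma)\nabla\phi$ and
$$W=B_0-2k\,\Xi-\nabla\Big[\chi_1(\sigma)\big(k\sin\phi+(2+\cos\phi)\sin(\vartheta-k\phi)\big)\Big].$$
On $\ga_k$ we have $B_0=(2+\cos\phi)\nabla\vartheta$, and therefore $W=0$ there. Also $|W|\le Ck$ and $|\nabla W|\le Ck^2$. Since $\diver\mu_t=0$,
\begin{equation}\label{W}
\Big|N'-2k\int\mu_t\cdot\Xi\Big|=\Big|\int\mu_t\cdot W\Big|\le Ck\,\mathfrak m+Ck^2tF .
\end{equation}
Let $Q(\sigma,\phi)$ and $Q_t(\sigma,\phi)$ be the circulations of $\tilde\jmath+A$ and $\zeta_t*(\tilde\jmath+A)$ on the horizontal circle with coordinates $(\sigma,\phi)$. An integration by parts gives
$$\int\mu_t\cdot\Xi=\pm\iint\chi_1'(\sigma)Q_t(\sigma,\phi)\dd\sigma\dd\phi .$$
Let $U$ be one of the two planar annuli $\{\frac14<\sigma<\frac12\}$ and $\{\frac32<\sigma<\frac74\}$. The corresponding circles do not meet $T'$. By Stokes' theorem,
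$$\|\nabla Q_t\|_{L^1(U)}\le C\mathfrak m,\qquad\|Q_t-Q\|_{L^1(U)}\le Ct\|\tilde\mu\|_{L^1}\le CtF .$$
As in \eqref{bad}, $Q\in2\pi\Z$ outside a subset of $U$ of measure at most $C\ep F$. By Poincar\'e's inequality, $Q_t$ is thus within $C(\mathfrak m+tF)$, in $L^1(U)$, of a constant in $2\pi\Z$. Since $\iint_U\chi_1'\dd\sigma\dd\phi=\pm2\pi$, the integral $\int\mu_t\cdot\Xi$ is within $C(\mathfrak m+tF)$ of $4\pi^2\Z$. With \eqref{W}, this proves \eqref{quant}.

\step4{End of the proof of (a)}
Since $|N|\le CF^{1/2}$, minimality and \eqref{split} give $F\le C\lep^2$. By \eqref{EL0}, the equation for $\A$ reads
$$\curl\curl A=\rho^2j+h(1-|u|^2)J\quad\text{in }\Omega .$$
We test it with $J_0$ and use that $\rho^2=\beta$ outside $T$. This gives
$$\Big|\int j\cdot J_0\Big|\le C\|\curl A\|_{L^2}+C(|T|^{1/2}+h\ep)F^{1/2}.$$
As $\int\mu\cdot B_0=\int j\cdot J_0+\int\curl A\cdot B_0$, we obtain $N'\le C\|\curl A\|_{L^2}+o(1)$.

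If $N'>k$, it follows that $\|\curl A\|_{L^2}^2\ge ckN'$. If $N'\le k$, then \eqref{quant} and $\lep\ge k^2$ give $\lep\,\mathfrak m\ge ckN'-C\lep^{-4}F$. Since $k\gg\log\lep$, in both cases \eqref{coil} yields
$$(1+C\lep^{-4})F\ge\big(\tfrac12\beta_1\lep+2c_1k\big)N'$$
for some $c_1>0$. If $h\le\frac12\beta_1\lep+c_1k$, we deduce that $hN\le(1-\lep^{-2})F$. Lemma~\ref{lem:crit}(a) and \eqref{Hcex} prove (a).

\step5{Proof of (b)}
Let $T=\{\sigma<t\}$, and take $\beta_1\le\rho^2\le\beta$ with $\rho^2=\beta_1$ on the circle $\{\sigma=0\}$. Testing with this circle gives \eqref{Hcex} again. Set $w(z,r)=\rho^2(z)$ for $r\le t$, and $w(z,r)=\beta$ for $r>t$.

We claim that \eqref{omega} holds with $\omega(r)=C\min(r/t,t/r)^{1/2}$. For $r\le t$, this follows from $|\nabla\rho|\le C/t$. Let $t<r\le\frac12$, and suppose that $\CC(z,n,r)$ meets $T$. On this circle, $x_3$ and $|x|^2$ are sinusoids with amplitudes $r|e_3\times n|$ and $2r|z\times n|$, one of which is at least $cr$. In $T$, both functions are confined to intervals of length $Ct$. So the fraction of $\CC$ lying in $T$ is at most $C(t/r)^{1/2}$, as claimed.

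For $r\le s_0^2$ and $s=\sqrt r$, we combine \eqref{mr}, \eqref{diff}, \eqref{BB0}, and \eqref{crude} for $B_0-\zeta_s*B_0$. If $N\ge0$, we get
$$m(r)\ge\tfrac12N\inf w(\cdot,r)-C\big(\sqrt r\,\lep^{-1}+\lep^{-5}\big)F .$$
Proposition~\ref{prop:circles} then gives
$$\Big(1+\frac C\lep\Big)F\ge\frac N2\Big(\beta_1\lep+(\beta-\beta_1)\log\frac1t-C\Big).$$
We conclude by Lemma~\ref{lem:crit}(a) and \eqref{Hcex}.

\step6{Proof of (c)}
Let $y=2\vartheta$, and fix a nonzero $\chi\in C_c^\infty(1,2)$. The positive integers $k,l$ and the number $\delta>0$ will be fixed below, independently of $\ep$ and $t$. For each dyadic $r\in[t,\sqrt t]$, define in the shell $\{r<\sigma<2r\}$
$$
\psi=\delta r\,\chi\Big(\frac\sigma r\Big)\sin\Big(k\phi+\frac{ly}r\Big),\qquad g=\frac{kr}{l\sigma^2}\,\psi,\qquad\rho^2=\beta|e_\vartheta-\nabla\psi| .
$$
Outside the shells, set $\psi=g=0$ and $\rho^2=\beta$. For $\delta$ small, $\rho$ is as in Step 1. We have $|B_0-\nabla\psi|\le\rho^2/\beta$ everywhere. By \eqref{BB0}, it follows that
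\begin{equation}\label{Hcex2}
\Hc\ge\tfrac12\beta\lep-C .
\end{equation}
Let $v_0=\min(1,\sigma/\ep)e^{i\phi}$ and $v=v_0e^{ig}$. For the constant weight $\beta$, the free energy of $v_0$ is $4\pi^2\beta\lep+O(1)$. Also $\mu(v,0)=\mu(v_0,0)=\pm2\ep^{-2}e_\vartheta\mathbf 1_{\{\sigma<\ep\}}$. After conjugating $v$ if necessary, we have $N(v,0)=8\pi^2+O(\lep^{-5})$.

Passing from $(\beta,v_0)$ to $(\rho^2,v)$ changes the energy in a shell by
$$\frac\beta2\int_{\{r<\sigma<2r\}}|e_\vartheta-\nabla\psi|\,|\nabla\phi+\nabla g|^2-|\nabla\phi|^2 .$$
Up to an error $O(r)$, we may compute this in the flat metric $\mathrm d\sigma^2+\sigma^2\mathrm d\phi^2+\mathrm dy^2$, in which it does not depend on $r$. We expand in $\delta$. The linear term $\sigma^{-2}(2g_\phi-\psi_y)$ has integral zero. Since $g_y=\psi_\phi/\sigma^2$ and $\psi_yg_\phi=\psi_\phi g_y$, the quadratic term is
$$
\frac{\psi_\sigma^2}{2\sigma^2}-\frac{\psi_\phi^2}{2\sigma^4}+g_\sigma^2+\frac{g_\phi^2}{\sigma^2}.
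$$
Its integral is a fixed positive multiple of
$$\delta^2\Big[\int_1^2\Big(\frac{\chi'(\sigma)^2}\sigma-\frac{k^2\chi(\sigma)^2}{\sigma^3}\Big)\dd\sigma+O\Big(\frac{k^4}{l^2}\Big)\Big].$$
We fix $k$ and then $l$ so large that the bracket is negative. We then fix $\delta$ so small that the cubic remainder is dominated. Each shell now lowers the energy by a fixed amount, so
$$F(v,0)\le4\pi^2\beta\lep-c\log\tfrac1t+C .$$
By \eqref{Hcex2}, there is $c'>0$ such that $F(v,0)-hN(v,0)\le-1$ whenever $h\ge\Hc-c'\log\frac1t$. Lemmas~\ref{lem:large} and~\ref{lem:crit}(b) complete the proof.
\end{proof}

\end{document}
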